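\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\zoo}{\{0,1\}}
\newcommand{\moo}{\{-1,+1\}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator*{\Exp}{\mathbf E}
\DeclareMathOperator*{\Prob}{\mathbf P}

\title{The Pattern Matrix Method Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sherstov's pattern matrix theorem bounds the quantum communication
complexity of a pattern matrix from below by the approximate degree of
its base function $f$, even when the players share entanglement. We
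prove the theorem directly, for the full range of parameters and with
no loss in the constants. The proof averages the output of a protocol
and discards the high Fourier coefficients of the average, which leaves
a low-degree approximant for $f$. Its only tools are Parseval's identity
and the Cauchy--Schwarz inequality. It uses no linear programming
duality, no discrepancy, and no singular values. The one fact that we
need about quantum protocols is also proved here, in a paragraph.
\end{abstract}

\section{Introduction}\label{sec:intro}

In two-party communication, Alice holds a row index $x$ of a sign matrix
$F$, Bob holds a column index $y$, and they want to learn the entry
$F(x,y)$. We allow them to exchange qubits and to share any entangled
state in advance. The least cost at which they can succeed with
probability at least $1-\delta$ on all inputs is written $Q^*_\delta(F)$.

A standard way to bound this quantity from below is the \emph{pattern
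matrix method} of Sherstov~\cite{She11}. It starts from a function
$f\colon\zoo^t\to\moo$ that is hard to approximate by polynomials.
Hardness is measured by the \emph{$\epsilon$-approximate degree}
$\deg_\epsilon(f)$, the minimum degree of a real polynomial that is
within $\epsilon$ of $f$ at every point of $\zoo^t$.

The function $f$ is turned into a communication problem as follows.
Alice receives a string $x\in\zoo^n$, divided into $t$ blocks of equal
length. Bob receives a set $V$ containing one position from each block,
along with a mask $w\in\zoo^t$. They must compute
\[
  f(x|_V\oplus w),
\]
where $x|_V$ lists the bits of $x$ at the positions in $V$. The matrix of
this problem is the \emph{$(n,t,f)$-pattern matrix}.

\subsection{Our results}

We give a short, self-contained proof of the main theorem
of~\cite{She11}. Logarithms are to base~$2$.

\begin{theorem}[pattern matrix theorem]\label{thm:main}
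Fix $f\colon\zoo^t\to\moo$, and write $F$ for the $(n,t,f)$-pattern
matrix. Whenever $0\le2\delta<\epsilon<1$,
\begin{equation}\label{eq:main}
  Q^*_\delta(F)>\frac14\deg_\epsilon(f)\log\frac nt
     -\frac12\log\frac1{\epsilon-2\delta}.
\end{equation}
Consequently, $Q^*_{1/7}(F)>\frac14\deg_{1/3}(f)\log(n/t)-3$.
\end{theorem}

The original statement~\cite[Thm.~1.1]{She11} has $3/(\epsilon-2\delta)$
in the last logarithm, so it follows from~\eqref{eq:main}. With a few
more lines, our argument doubles the right-hand side of~\eqref{eq:main}.
It also recovers the bound on approximate rank in terms of approximate
degree, and the bound on small-bias communication in terms of threshold
weight, from the same paper.

\subsection{Our techniques}

The proof in~\cite{She11} has three parts. Linear programming duality
supplies a witness to the approximate degree of $f$. The singular values
of the pattern matrix of this witness are computed, by splitting it into
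mutually orthogonal matrices. The generalized discrepancy method then
turns the spectral norm into a communication bound, through trace norm
inequalities and a factorization of quantum protocols. The streamlined
and more general proof of Lee and Zhang~\cite{LZ10} has the same three
parts.

We keep only the factorization, which says that the expected output of a
protocol of cost $C$ is an inner product $\langle a(x),b(V,w)\rangle$ of
vectors of length at most $2^C$. Let $p(z)$ be the average output over
the inputs with $x|_V\oplus w=z$. If the protocol is correct, then $p$ is
close to $f$. Each Fourier coefficient of $p$ pairs a Fourier coefficient
of $b(V,\cdot)$ with a Fourier coefficient $\hat a(T)$ for which
$T\subseteq V$. But a set $T$ of size at least $d$ lies inside a random
$V$ with probability at most $(t/n)^d$. By Cauchy--Schwarz and Parseval,
deleting all terms of degree at least $d$ therefore changes $p$ by at
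most $4^C(t/n)^{d/2}$. If $C$ were small, the remaining terms would
approximate $f$ with degree less than $d$.

Extracting a polynomial from a protocol is an idea of
Razborov~\cite{Raz03}, and averaging followed by Fourier truncation has
been used in other settings~\cite{She16,BBCDL26}. Our contribution is the
observation that for pattern matrices, one application of Cauchy--Schwarz
bounds the entire Fourier tail with no loss.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves the factorization.
Section~\ref{sec:pattern} bounds the Fourier tail, and
Section~\ref{sec:method} deduces Theorem~\ref{thm:main}. The further
consequences are in Section~\ref{sec:additional}, and
Section~\ref{sec:related} traces the ideas to their sources.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. Expectations over inputs are with respect to the
uniform distribution, and $\|g\|_\infty=\max_z|g(z)|$. All Hilbert spaces
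are finite-dimensional.

For $T\subseteq[n]$, put $\chi_T(x)=(-1)^{\sum_{i\in T}x_i}$, a function
that is a polynomial of degree $|T|$ on $\zoo^n$. A map $a$ from $\zoo^n$
to a Hilbert space has Fourier coefficients
$\hat a(T)=\Exp_x[a(x)\chi_T(x)]$. The Fourier expansion and Parseval's
identity, applied to each coordinate of $a$, give
\[
  a(x)=\sum_T\hat a(T)\chi_T(x),
  \qquad
  \sum_T\|\hat a(T)\|^2=\Exp_x\|a(x)\|^2.
\]

\subsection*{Quantum communication}

A protocol acts on $\cA\otimes\cC\otimes\cB$, where $\cA$ and $\cB$ are
the private spaces of Alice and Bob and $\cC$ is a one-qubit channel. It
starts in an arbitrary unit vector $\xi$ that does not depend on the
inputs. The players then alternate, making $k$ moves each, and the
\emph{cost} is $C=2k$. A move of Alice is a unitary on $\cA\otimes\cC$
that depends on $x$. A move of Bob is a unitary on $\cC\otimes\cB$ that
depends on $y$. At the end $\cC$ is measured, and the outcome
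$c\in\zoo$ gives the output $(-1)^c$. The model of~\cite[\S2.3]{She11},
where the inputs are part of the initial state, is a special case: each
player can write down his or her input as part of the first move.

Let $\Pi(x,y)$ denote the expected output. If the protocol computes $F$
with error $\delta$, then $|\Pi(x,y)-F(x,y)|\le2\delta$ for all $x,y$.
The following fact is due to Linial and Shraibman~\cite{LS09}, building
on~\cite{Yao93,Kre95,Raz03}. We include a proof.

\begin{lemma}[factorization]\label{lem:factor}
For a protocol of cost $C$, there are vectors $a(x)$ and $b(y)$ of length
at most $2^C$ such that $\Pi(x,y)=\langle a(x),b(y)\rangle$ for all $x,y$.
\end{lemma}

\begin{proof}
We have $\Pi(x,y)=\langle\xi,U^*ZU\xi\rangle$, where $U$ is the product
of the moves and $Z$ acts on $\cC$ as $\operatorname{diag}(1,-1)$. Call
an operator \emph{simple} if it has the form $A\otimes B$, where $A$ acts
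on $\cA$ and depends only on $x$, $B$ acts on $\cC\otimes\cB$ and depends
only on $y$, and neither increases the length of any vector. Products and
adjoints of simple operators are simple. Bob's moves and $Z$ are simple.
A move of Alice is a sum of four simple operators,
\begin{equation}\label{eq:blocks}
  \sum_{i,j\in\zoo}M_{ij}\otimes\bigl(|i\rangle\langle j|\otimes I_\cB\bigr),
\end{equation}
where the $M_{ij}$ are the four blocks of her unitary. Her moves and
their adjoints make up $2k=C$ of the factors of $U^*ZU$. Multiplying out,
we write $U^*ZU$ as a sum of $4^C$ simple operators $A_r\otimes B_r$, so
\[
  \Pi(x,y)=\sum_{r=1}^{4^C}
  \bigl\langle(A_r^*\otimes I)\xi,\;(I\otimes B_r)\xi\bigr\rangle.
\]
Let $a(x)$ be the concatenation of the vectors $(A_r^*\otimes I)\xi$, and
$b(y)$ that of the vectors $(I\otimes B_r)\xi$. Each consists of $4^C$
pieces of length at most $1$.
\end{proof}

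\section{Pattern matrices}\label{sec:pattern}

Let $t<n$ be a divisor of $n$, and cut $[n]$ into $t$ consecutive blocks
of size $n/t$. Let $\cV$ consist of the sets $V=\{v_1,\dots,v_t\}$ with
$v_i$ in the $i$th block, and put $x|_V=(x_{v_1},\dots,x_{v_t})$. The
$(n,t,f)$-pattern matrix has rows $x\in\zoo^n$, columns
$y=(V,w)\in\cV\times\zoo^t$, and entries $F(x,y)=f(x|_V\oplus w)$.

For any real matrix $\Pi$ with these rows and columns, define its
\emph{average} $p\colon\zoo^t\to\mathbb R$ by
\[
  p(z)=\Exp_{x,V}\;\Pi\bigl(x,(V,\,x|_V\oplus z)\bigr).
\]
At every position that occurs in this expectation, $F$ has the entry
$f(z)$. Hence
\begin{equation}\label{eq:close}
  \|f-p\|_\infty\le\max_{x,y}|F(x,y)-\Pi(x,y)|.
\end{equation}
The next theorem is the heart of the proof.

\begin{theorem}[Fourier tail of the average]\label{thm:tail}
Suppose that $\Pi(x,y)=\langle a(x),b(y)\rangle$, where
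$\Exp_x\|a(x)\|^2\le\alpha^2$ and $\Exp_y\|b(y)\|^2\le\beta^2$ for some
$\alpha,\beta\ge0$. Then for every $d\ge0$, the average $p$ of $\Pi$
satisfies
\[
  \sum_{|S|\ge d}|\hat p(S)|\le\alpha\beta\left(\frac tn\right)^{d/2}.
\]
\end{theorem}

\begin{proof}
Write $b_V(w)=b(V,w)$, and $V_S=\{v_i:i\in S\}$ for $S\subseteq[t]$. If
$x,V,z$ are uniform and independent, then so are $x$, $V$, and
$w=x|_V\oplus z$. Moreover, $\chi_S(z)=\chi_{V_S}(x)\chi_S(w)$. Thus
\[
  \hat p(S)
  =\Exp_{V,x,w}\bigl[\langle a(x),b_V(w)\rangle\,\chi_{V_S}(x)\chi_S(w)\bigr]
  =\Exp_V\bigl\langle\hat a(V_S),\,\hat b_V(S)\bigr\rangle.
\]
By the Cauchy--Schwarz inequality,
\[
  \Biggl(\sum_{|S|\ge d}|\hat p(S)|\Biggr)^{2}
  \le\Biggl(\Exp_V\sum_{|S|\ge d}\|\hat a(V_S)\|^2\Biggr)
     \Biggl(\Exp_V\sum_{S}\|\hat b_V(S)\|^2\Biggr).
\]
The second factor is at most $\beta^2$ by Parseval's identity. In the
first, $V_S$ runs once through each subset of $V$ of size at least $d$. A
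fixed set $T\subseteq[n]$ lies in $V$ with probability $(t/n)^{|T|}$ if
it meets each block at most once, and with probability $0$ otherwise. By
Parseval's identity again, the first factor is
\[
  \sum_{|T|\ge d}\Prob_V[T\subseteq V]\,\|\hat a(T)\|^2
  \le\left(\frac tn\right)^{d}\alpha^2.\qedhere
\]
\end{proof}

\section{Pattern matrix method using uniform approximation}
\label{sec:method}

It remains to truncate the average of a protocol.

\begin{restated}[restated]
If $F$ is the $(n,t,f)$-pattern matrix and $0\le2\delta<\epsilon<1$, then
\[
  Q^*_\delta(F)>\frac14\deg_\epsilon(f)\log\frac nt
     -\frac12\log\frac1{\epsilon-2\delta}.
\]
Consequently, $Q^*_{1/7}(F)>\frac14\deg_{1/3}(f)\log(n/t)-3$.
\end{restated}

\begin{proof}
Take a protocol for $F$ with error $\delta$ and cost $C$, and let $p$ be
the average of its expected output $\Pi$. Put $d=\deg_\epsilon(f)$ and
\begin{equation}\label{eq:q}
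  q=\sum_{|S|<d}\hat p(S)\chi_S.
\end{equation}
Since $q$ has degree less than $d$, we have $\|f-q\|_\infty>\epsilon$.
(For $d=0$ this holds because $q=0$.) By~\eqref{eq:close},
Lemma~\ref{lem:factor}, and Theorem~\ref{thm:tail},
\begin{equation}\label{eq:chain}
  \epsilon<\|f-p\|_\infty+\sum_{|S|\ge d}|\hat p(S)|
  \le2\delta+4^C\left(\frac tn\right)^{d/2}.
\end{equation}
Solving for $C$ gives the first claim. For the second, take
$\epsilon=1/3$ and $\delta=1/7$, and note that $\frac12\log21<3$.
\end{proof}

\section{Additional results}\label{sec:additional}

The proof of Theorem~\ref{thm:main} is now complete. This section shows
that three other known bounds follow in the same way. Throughout, $F$ is
the $(n,t,f)$-pattern matrix of a function $f\colon\zoo^t\to\moo$.

We begin with the leading constant $1/2$, which Lee and Zhang~\cite{LZ10}
obtain from a bound of Linial and Shraibman~\cite{LS09}.

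\begin{proposition}[sharper constant]
Whenever $0\le2\delta<\epsilon<1$,
\[
  Q^*_\delta(F)>\frac12\deg_\epsilon(f)\log\frac nt
     -\log\frac1{\epsilon-2\delta}.
\]
\end{proposition}

\begin{proof}
Say that an expression $\sum_rA_r\otimes B_r$ has \emph{weight} $\lambda$
if $\sum_rA_rA_r^*=\lambda I$ and $\sum_rB_r^*B_r=\lambda I$. When a
product of such expressions is multiplied out, the weights multiply. In
the proof of Lemma~\ref{lem:factor}, Bob's moves, their adjoints, and $Z$
have weight $1$. By unitarity, \eqref{eq:blocks} and its adjoint have
weight $2$. So the expansion of $U^*ZU$ has weight $2^C$, which gives
$\|a(x)\|^2=\|b(y)\|^2=2^C$. We may therefore replace $4^C$ by $2^C$
in~\eqref{eq:chain}.
\end{proof}

The next bound is the first part of~\cite[Thm.~1.4]{She11}.

\begin{proposition}[approximate rank]
Let $0\le\delta\le\epsilon<1$. If a real matrix $\Pi$ of rank $r$ is
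within $\delta$ of $F$ in every entry, then
\[
  r\ge\left(\frac{\epsilon-\delta}{1+\delta}\right)^2
      \left(\frac nt\right)^{\deg_\epsilon(f)}.
\]
\end{proposition}

\begin{proof}
Choose a basis $a_1,\dots,a_r$ of the column space of $\Pi$ that is
orthonormal for the inner product $\Exp_x[g(x)h(x)]$. Let
$a(x)=(a_1(x),\dots,a_r(x))$, and let $b(y)$ be the coordinate vector of
column $y$ in this basis. Then Theorem~\ref{thm:tail} applies with
$\alpha=\sqrt r$ and $\beta=1+\delta$. Truncating at
$d=\deg_\epsilon(f)$ as in~\eqref{eq:chain} gives
$\epsilon<\delta+(1+\delta)\sqrt r\,(t/n)^{d/2}$.
\end{proof}

Finally, the \emph{threshold weight} $W(f,d)$ is the least sum of the
absolute values of the coefficients in an integer combination of
$\{\chi_S:|S|\le d\}$ whose sign is $f$ everywhere. It is infinite if
there is no such combination. The following is~\cite[Thm.~6.1]{She11}.
The sampling step in our proof is that of Bruck and
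Smolensky~\cite{BS92}.

\begin{proposition}[small bias]
For each integer $d\ge1$ and each $0<\gamma<1$,
\[
  Q^*_{1/2-\gamma/2}(F)\ge
  \frac14\min\left\{d\log\frac nt,\;\log\frac{W(f,d-1)}{2t}\right\}
  -\frac12\log\frac3\gamma.
\]
\end{proposition}

\begin{proof}
Take a protocol with this error and cost $C$, let $p$ be the average of
its expected output, and put $K=4^C$. By~\eqref{eq:close}, $fp\ge\gamma$
everywhere. If $K(t/n)^{d/2}\ge\gamma/3$, we are done. Otherwise,
Theorem~\ref{thm:tail} shows that the truncation~\eqref{eq:q} satisfies
$fq\ge2\gamma/3$. The same theorem at level $0$ gives
$L=\sum_S|\hat q(S)|\le K$.

Put $\eta=2\gamma/(3K)$. Draw $N=\lceil2t/\eta^2\rceil$ signed characters
independently, choosing $\operatorname{sgn}(\hat q(S))\chi_S$ with
probability $|\hat q(S)|/L$. At each $z$, the product of a sample with
$f(z)$ has mean at least $\eta$. By Hoeffding's inequality, the sum of
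the samples fails to have sign $f(z)$ with probability at most
$e^{-N\eta^2/2}<2^{-t}$. Some outcome is therefore correct at all $z$,
and $W(f,d-1)\le N\le4t/\eta^2\le2t(3K/\gamma)^2$. Solving for $C$
finishes the proof.
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{Dual proofs.}
Sherstov~\cite{She11} and, independently, Shi and Zhu~\cite{SZ09} derived
quantum communication bounds from dual witnesses for approximate degree.
Lee and Zhang~\cite{LZ10} generalized both frameworks, and Bun and
Thaler~\cite{BT22} survey the area. Theorem~\ref{thm:tail} can itself be
deduced from the singular value formula of~\cite[Thm.~4.3]{She11},
applied to $\sum_{|S|\ge d}\operatorname{sgn}(\hat p(S))\chi_S$. What we
offer is thus a shorter route to known bounds. The dual approach yields
some things that ours does not, such as the exact spectrum of a pattern
matrix and a hard distribution built from the witness.

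\paragraph{Polynomials from protocols.}
Razborov~\cite{Raz03} extracted a low-degree approximant from a quantum
protocol for a symmetric predicate, using the spectra of intersection
matrices. Buhrman, Vereshchagin, and de~Wolf~\cite{BVW07} built on his
argument, and Huang and Ye~\cite{HY26} recently gave a version for larger
alphabets using a contraction theorem on multislices.

Our plan of averaging and then truncating appears in Sherstov's later
work on multiparty disjointness~\cite{She16}; see also Rao and
Yehudayoff~\cite{RY15}. There the Fourier coefficients are bounded one at
a time. Doing so here would give the tail bound
$4^C\sum_{j\ge d}\binom tj(t/n)^{j/2}$, which is useless for blocks of
constant size and $d\ll t$. Theorem~\ref{thm:tail} avoids the binomial
coefficients because, for fixed $V$, different sets $S$ use different
Fourier coefficients of both $a$ and $b_V$.

The closest recent argument is that of Bhattacharya, Byramji,
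Chattopadhyay, Dahiya, and Lovett~\cite{BBCDL26} for functions of the
form $f(x\wedge y)$. They fix Bob's input by a random restriction,
average out the bits of $x$ that have become irrelevant, and discard a
Fourier tail. Their method covers all such functions at a polynomial
loss, giving for instance $\Omega(n^{1/3})$ for disjointness. In a
pattern matrix we can leave Bob's mask $w$ free. Parseval's identity in
$w$ then converts an $\ell_2$ bound on Alice's side into an $\ell_1$
bound on $p$ at no cost.

\paragraph{XOR functions and random restrictions.}
Both estimates in the proof of Theorem~\ref{thm:tail} have well-known
ancestors. For $f(x\oplus y)$, bounding the Fourier coefficients of an
averaged protocol by Cauchy--Schwarz goes back to Raz~\cite{Raz95} and
Klauck~\cite{Kla07}; see also~\cite{LS09b}. Girish, Sinha, Tal, and
Wu~\cite{GSTW23} study such averages for general gadgets, under the name
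\emph{fibers}. The calculation with $\Prob[T\subseteq V]$ is the usual
one for random restrictions~\cite{LMN93}, and Krause and
Pudl\'ak~\cite{KP97} used a random choice of positions to remove
monomials of high degree.

Applying the two ideas in succession, one can lift approximate degree to
Fourier weight with an indexing gadget, and then lift Fourier weight to
communication with XOR; see~\cite{CM17,BT22}. This gives a bound of the
same type as~\eqref{eq:main}, but for a different composed gadget.
Theorem~\ref{thm:tail} carries out both steps at once on the pattern
matrix itself, and so gives the stated bound for every block size
$n/t\ge2$.

\end{document}
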